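\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Global bifurcation and singular limits of periodic self-gravitating filaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct hydrostatic equilibria of a self-gravitating gas which are axisymmetric and periodic, but not constant, along the axis. They solve $-\Delta u=e^u$ or $-\Delta u=u_+^n$ in $\R^3$. In the isothermal case they were found numerically by Curry. For the isothermal gas and for every polytropic index $n>1$, we obtain a continuum of such equilibria which leaves the straight cylinder and reaches infinite central density. The cores are prolate, and every ratio in $(0,1)$ between neck density and central density occurs. We also determine how the continuum ends. The filament breaks into separate stars if and only if $n<5$. For $n>5$, and in the isothermal case, it converges along subsequences to a periodic chain of singular spheres. The proof combines a regularized problem, a mean-flux identity and Whyburn's lemma with estimates that follow from stability in half-spaces and slabs.
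\end{abstract}

\maketitle
{\scriptsize\tableofcontents}

\section{Introduction}

This paper constructs the equilibria which branch off an infinite self-gravitating gas cylinder at its fragmentation threshold, and follows them to infinite central density. For a plane isothermal layer the corresponding equilibria are explicit. They were found by Schmid-Burgk \cite{SB} and, as a row of vortices, by Stuart \cite{Stuart}. The question for the cylinder was raised by Curry \cite[Section 2.2]{Curry}, who refers to Schmid-Burgk as S-B:

\begin{quote}
\emph{There is reason to suspect that analogues of the S-B solution exist in other geometries, in particular in cylindrical symmetry [\dots]. Unfortunately, to our knowledge, no other embedded solutions are known in analytic form.}
\end{quote}

Curry computed a family of periodic isothermal equilibria with density contrasts between $1.2$ and about $10^3$. He observed that their cores are prolate and become nearly spherical as the contrast grows. We know of no proof that this family exists at large amplitude, and of no result on its limit.

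We prove existence for every contrast, confirm these two observations, and identify the limit. We do the same for all polytropes of index $n>1$. There are two main difficulties. The potential grows logarithmically at infinity, at a rate which is itself unknown. Moreover, the isothermal equation and the polytropic equations with $n>5$ are supercritical, so the usual compactness arguments are not available.

\subsection{Historical background}

The instability of a self-gravitating cylinder goes back to Chandrasekhar and Fermi \cite{CF}. The straight isothermal and polytropic cylinders were described by Stod\'o{\l}kiewicz \cite{Stod} and Ostriker \cite{Ostriker}. An unconfined straight isothermal cylinder has exactly the critical mass $2c_s^2/G$ per unit length, where $c_s$ is the sound speed. In mathematical terms this is the mass quantization for the planar Liouville equation \cite{ChenLi}.

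Dancer \cite{Dancer01} constructed periodic entire solutions of semilinear equations by bifurcation from solutions in one dimension less. His solutions decay in the transverse directions. For the exponential nonlinearity in $\R^3$ see also \cite{Dancer08}. We claim no novelty for the bifurcation mechanism near the cylinder; our results concern the whole continuum and its end. Periodic solutions of conformally invariant Liouville equations in dimensions two and four were obtained by Albesiano \cite{Alb}. Eremenko, Gui, Li and Xu \cite{EGLX} classified the planar solutions of $-\Delta u=e^u$ that are bounded above. Recently Bartolucci, Jevnikar, Wei and Wu \cite{BJWW} constructed a branch of periodic solutions of $-\Delta u=u_+^n$ in the plane. In two dimensions these equations have no isolated singular spheres.

In three dimensions, isolated singularities were analyzed by Bidaut-V\'eron and V\'eron \cite{BVV}. Da Lio and Hyder \cite{DH} studied the blow-up of stationary solutions of $-\Delta u=e^u$ under bounds on the gradient; they also discuss R\'eba\"{\i}'s solutions with finitely many singular points. Here the required bounds are proved rather than assumed.

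\subsection{Plan of the paper}

Section 2 formulates the problem and states the results. Section 3 treats the behavior at infinity and the straight cylinders.

Section 4 constructs the continuum. We confine the gas to a large tube and add a small periodic imperfection. A fixed point theorem gives connected sets of solutions, and Whyburn's lemma carries them to the limit. Regularization followed by a Whyburn limit was used for deep-water waves by Hur \cite{Hur} and by Gui, Wang, Yang and Zhang \cite{GWYZ}. From the latter paper we also take the use of an exact mean-flux identity to control the zero Fourier mode, with the limit taken in a weak topology and stronger connectedness recovered afterwards. The role of our imperfection is to force stability in a slab. This property survives the limit and keeps the continuum away from the unstable cylinders.

Section 5 proves estimates independent of the central density. It uses the test functions of Crandall and Rabinowitz \cite{CR} and Farina \cite{Farina}, and the energy in logarithmic variables from \cite{BVV}. Section 6 completes the proofs.

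\section{Formulations and main results}

\subsection{Governing equations in physical variables}

A gas at rest with density $\varrho$, pressure $P$ and gravitational potential $\Phi$ satisfies
\begin{equation}\label{phys}
\nabla P=-\varrho\nabla\Phi,\qquad \Delta\Phi=4\pi G\varrho .
\end{equation}
We take $P=K\varrho^{1+1/n}$ with $1<n<\infty$, or $P=c_s^2\varrho$. The second case is labelled $n=\infty$.

\subsection{Governing equation for the enthalpy}

Set
\[
f(u)=u_+^n,\quad \alpha=\frac2{n-1}\quad(n<\infty),\qquad\qquad
f(u)=e^u,\quad \alpha=0\quad(n=\infty).
\]
Write $\varrho=\varrho_0f(u)$ and $\Phi=-c_0^2u$, where $c_0^2=(n+1)K\varrho_0^{1/n}$ or $c_0^2=c_s^2$, respectively. With $c_0(4\pi G\varrho_0)^{-1/2}$ as the unit of length, \eqref{phys} holds whenever
\begin{equation}\label{eq}
-\Delta u=f(u)\qquad\text{in }\R^3 .
\end{equation}
Classical solutions of \eqref{eq} are $C^3$ by Schauder theory. The equation is invariant under the scaling
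\[
u^\mu(x)=\mu^\alpha u(\mu x)\quad(n<\infty),\qquad
u^\mu(x)=u(\mu x)+2\log\mu\quad(n=\infty),
\]
which multiplies $f(u)$ by $\mu^{2+\alpha}$ and $f'(u)$ by $\mu^2$. We may therefore fix the period to be $2\pi$.

Write $x=(y,z)\in\R^2\times\R$ and $r=|y|$, and put
\[
\Omega=\R^2\times[-\pi,\pi],\quad \Pi=\R^2\times(0,\pi),\quad
H=\{y_1>0\},\quad \Lambda=\{0\}\times2\pi\mathbb Z .
\]
The average of $g$ over a period in $z$ is denoted by $\bar g$ or $\langle g\rangle$.

Let $\cP$ be the set of continuous functions $u(r,z)$ on $\R^3$ which are even and $2\pi$-periodic in $z$, nonincreasing in $r$, and nonincreasing in $z\in[0,\pi]$. Let
\[
\cS=\{u\in\cP\cap C^2(\R^3):\ u\text{ solves \eqref{eq}},\ f(u(0))>0\},
\]
with the metrizable topology of $C^2_\loc(\R^3)$. No condition at infinity is imposed. We call $u\in\cS$ \emph{straight} if $u_z\equiv0$, and \emph{modulated} otherwise. Its central value, core radius, neck ratio and line mass are
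\[
\lambda=u(0),\qquad \eps=f(\lambda)^{-1/(2+\alpha)},\qquad
\tau=\frac{f(u(0,\pi))}{f(\lambda)},\qquad
m=\int_0^\infty\langle f(u)\rangle\,r\dd r .
\]
Thus $\lambda\in I:=\{f>0\}$ and $f(u^\eps(0))=1$.

For $\lambda\in I$, let $U_\lambda$ be the straight solution with central value $\lambda$. Let $\Theta$ be the Lane--Emden sphere, that is, the spherically symmetric solution of \eqref{eq} with $f(\Theta(0))=1$. If $n<5$, then $\Theta$ changes sign at a finite radius $R_n$ and is negative beyond it \cite[Chapter IV]{Chandra}.

\subsection{Main results}

The threshold $\lambda_*$ below is defined in Section 3.3.

\begin{theorem}\label{thm1}
Let $1<n\le\infty$. There is a closed connected set $\cK\subset\cS$ with the following properties.
\begin{itemize}
\item[(1)] The only straight solution in $\cK$ is $U_{\lambda_*}$. Every other $u\in\cK$ satisfies
\begin{equation}\label{signs}
u_r<0,\qquad u_z<0,\qquad ru_z-zu_r>0\qquad(r>0,\ 0<z<\pi).
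\end{equation}
\item[(2)] On $\cK$, the central value takes every value in $[\lambda_*,\infty)$, and the neck ratio takes every value in $(0,1)$.
\item[(3)] If $n\ge5$, then $\tau>0$ on all of $\cS$. If $n<5$, then $\cK$ contains solutions with $u(0,\pi)<0$, which are chains of separate stars. It also contains a solution with $u(0,\pi)=0$. For this solution consecutive stars touch at a conical point: for some $c>0$,
\begin{equation}\label{cone}
u=c\bigl(2(z-\pi)^2-r^2\bigr)+o\bigl(r^2+(z-\pi)^2\bigr).
\end{equation}
\item[(4)] If $n=\infty$, there are absolute constants $\delta,C>0$ such that every modulated solution satisfies
\[
2+\delta\le m<4,\qquad\qquad C^{-1}\le(\eps+|x|)^2e^{u(x)}\le C\quad(|x|\le\pi).
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm2}
Let $u_j\in\cS$ be any modulated solutions with $u_j(0)\to\infty$, and let $\eps_j$ be their core radii. Then $u_j^{\eps_j}\to\Theta$ in $C^2_\loc(\R^3)$. Moreover:
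\begin{itemize}
\item[(a)] If $n<5$, the set $\{u_j>0\}\cap\Omega$ is star-shaped and lies between two balls centered at $0$ with radii $(R_n+o(1))\eps_j$.
\item[(b)] If $n=5$, then $f(u_j)\to0$ locally uniformly in $\R^3\setminus\Lambda$.
\item[(c)] If $5<n\le\infty$, a subsequence converges in $C^2_\loc(\R^3\setminus\Lambda)\cap H^1_\loc(\R^3)$ to a weak solution $u_\infty$ of \eqref{eq}, and $f(u_j)\to f(u_\infty)$ in $L^1(\Omega)$. The limit is singular exactly on $\Lambda$, and
\[
\lim_{x\to0}|x|^{2+\alpha}f(u_\infty(x))=
\begin{cases}\bigl(\alpha(1-\alpha)\bigr)^{n/(n-1)},&n<\infty,\\ 2,&n=\infty.\end{cases}
\]
\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(1)] The last inequality in \eqref{signs} says that the density increases towards the axis along spheres centered at a core. Hence every closed surface of constant density around a core is prolate.
\item[(2)] The physical mass per unit length of an isothermal solution is $mc_s^2/(2G)$. It equals the critical value $2c_s^2/G$ for straight solutions. Along $\cK$ it fills a nontrivial interval below that value and stays away from $c_s^2/G$.
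\item[(3)] By Corollary \ref{compact}, the densities $f(u)$, $u\in\cK$, also form a connected subset of $L^1(\Omega)\cap L^\infty(\Omega)$.
\item[(4)] We do not prove that $\cK$ is a curve, that $\tau$ determines the solution, or that $u_\infty$ is unique. Dynamical stability is not addressed.
\end{itemize}
\end{remark}

Unless stated otherwise, constants depend only on $n$.

\section{The mean flux and the straight cylinders}

\subsection{Control of the zero Fourier mode}

\begin{lemma}[Mean-flux identity]\label{flux}
Let $u\in\cP\cap C^2$, and suppose that $g=-\Delta u$ satisfies $0\le g\le A$. Then
\begin{equation}\label{mean}
-r\bar u'(r)=M(r):=\int_0^r\bar g(s)\,s\dd s,
\end{equation}
\begin{equation}\label{osc}
|u-\bar u|\le CA,\qquad |u-u(0)|\le CA(1+r^2).
\end{equation}
If also $g\in L^2(\Omega)$, then $u-\bar u\in H^2(\Omega)$.
\end{lemma}

\begin{proof}
Averaging in $z$ gives \eqref{mean}, and so $|\bar u'|\le Ar/2$. The spectral gap of the circle gives $\|e^{t\Delta}(g-\bar g)\|_\infty\le CAe^{-t}$. Hence
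\[
p=\int_0^\infty e^{t\Delta}(g-\bar g)\dd t
\]
satisfies $|p|\le CA$, $\bar p=0$ and $-\Delta p=g-\bar g$.

The function $h=u-\bar u-p$ is harmonic. Since $u\le u(0)$, it is bounded above by a multiple of $1+r^2$, so it is a polynomial. It is periodic in $z$ with mean zero, and therefore vanishes. This proves \eqref{osc}. The last assertion holds because $p$ is obtained from $g$ by the Fourier multiplier $(|\xi|^2+k^2)^{-1}$, restricted to the axial modes $k\ne0$.
\end{proof}

\begin{lemma}[Uniform tail]\label{tail}
For every $A>0$ there are $C_A,\delta>0$ with the following property. Suppose that $u\in\cS$ satisfies $|\bar u(1)|\le A$ and $|u-\bar u|\le A$ for $r\ge1$.
\begin{itemize}
\item[(i)] If $n<\infty$ and $M(1)\ge1/A$, then $u<0$ for $r\ge C_A$.
\item[(ii)] If $n=\infty$, then $e^u\le C_Ar^{-2-\delta}$ for $r\ge1$, and $m\ge2+\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (i), \eqref{mean} gives $u\le2A-A^{-1}\log r$ for $r\ge1$.

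In case (ii), set $Y(t)=\bar u(e^t)+2t$. By \eqref{mean} and Jensen's inequality,
\[
Y'=2-M(e^t)\le2,\qquad Y''=-e^{2t}\langle e^u\rangle\le-e^Y .
\]
Choose $\delta>0$ with $\delta(2+\delta)<e^{-A-1}$. If $Y'(1/\delta)>-\delta$, concavity gives $Y\ge-A-1$ on $[0,1/\delta]$. Then
\[
2+\delta>Y'(0)-Y'(1/\delta)\ge\delta^{-1}e^{-A-1},
\]
which is false. Thus $Y'\le-\delta$ for $t\ge1/\delta$. It follows that $m\ge2+\delta$ and that $Y(t)\le A+1+2/\delta-\delta t$ for $t\ge0$.
\end{proof}

\begin{corollary}[Compactness]\label{compact}
For $[a,b]\subset I$, the set $\{u\in\cS:a\le u(0)\le b\}$ is compact, and the conclusions of Lemma \ref{tail} hold uniformly on it. If $u_j\to u$ in $\cS$, then $f(u_j)\to f(u)$ in $L^1(\Omega)\cap L^\infty(\Omega)$, and $f'(u_j)\to f'(u)$ uniformly.
\end{corollary}

\begin{proof}
We have $0\le f(u)\le f(b)$, so compactness follows from \eqref{osc} and interior estimates. On this compact set $M(1)$ is continuous and positive. Hence Lemma \ref{tail} applies with a single $A$. Local convergence and the uniform tail give the last statement.
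\end{proof}

\subsection{Monotonicity and stability}

A solution is \emph{stable} in an open set $D$ if
\[
\int f'(u)\zeta^2\le\int|\nabla\zeta|^2\qquad\text{for all }\zeta\in C^1_c(D).
\]
We use the following standard fact. If $\varphi>0$ and $-\Delta\varphi\ge q\varphi$ in $D$, then testing with $\zeta^2/\varphi$ gives $\int q\zeta^2\le\int|\nabla\zeta|^2$.

The next lemma is a one-sided form of the Liouville argument of Berestycki, Caffarelli and Nirenberg \cite{BCN} and Ambrosio and Cabr\'e \cite{AC}. We write $\psi_-=\max(-\psi,0)$.

\begin{lemma}[Sign of a Jacobi field]\label{jacobi}
Let $u$ solve \eqref{eq} and be even in $y_1$, with $\varphi=-u_{y_1}>0$ in $H$. Let $\psi\in C^2(\R^3)$ solve $\Delta\psi+f'(u)\psi=0$ and vanish on $\partial H$. Put $Q=H\cap\{0<z<\ell\}$, where $0<\ell\le\infty$. If $\psi\ge0$ on $\partial Q$ and $\int_{Q\cap B_R}\psi_-^2=O(R^2)$ as $R\to\infty$, then $\psi\ge0$ in $Q$.
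\end{lemma}

\begin{proof}
By Hopf's lemma, $\varphi_{y_1}>0$ on $\partial H$. Thus $\sigma=\psi/\varphi$ is $C^1$ up to $\partial H$, and $\operatorname{div}(\varphi^2\nabla\sigma)=0$ in $H$. Let $\eta$ be a cutoff supported in $B_{2R}$ and equal to $1$ on $B_R$, with $|\nabla\eta|\le2/R$. Test the equation in $Q$ with $\sigma_-\eta^2$. There are no boundary terms, because $\varphi=0$ on $\partial H$ and $\sigma_-=0$ on the horizontal faces. We obtain
\[
\int_Q\varphi^2|\nabla\sigma_-|^2\eta^2
\le2\Bigl(\int_{Q\setminus B_R}\varphi^2|\nabla\sigma_-|^2\eta^2\Bigr)^{1/2}
\Bigl(\int_Q\psi_-^2|\nabla\eta|^2\Bigr)^{1/2}.
\]
The last factor is bounded as $R\to\infty$. Hence $\int_Q\varphi^2|\nabla\sigma_-|^2$ is finite. The right side then tends to zero, so $\sigma_-$ is constant. It vanishes at $z=0$.
\end{proof}

\begin{lemma}[Nodal properties]\label{nodal}
Every $u\in\cS$ has $u_r<0$ for $r>0$ and $u_{rr}<0$ on the axis. It is stable in every half-space $\{y\cdot e>0\}$, $e\in\R^2\setminus\{0\}$.

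If $u$ is modulated, then $u_z<0$ in $\Pi$, $u$ is stable in $\Pi$, and \eqref{signs} holds. Moreover $u_z\in H^1_0(\Pi)$ and
\begin{equation}\label{uz}
\int_\Pi|\nabla u_z|^2=\int_\Pi f'(u)u_z^2,\qquad f'(u(0))\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
The function $-u_{y_1}$ is nonnegative in $H$ and solves the linearized equation, so it is superharmonic there. It is not identically zero, by \eqref{mean}. The strong maximum principle and Hopf's lemma give the assertions on $u_r$ and $u_{rr}$, and positivity gives stability. If $u$ is modulated, the same reasoning applies to $-u_z$ in $\Pi$.

By Corollary \ref{compact} and Lemma \ref{flux}, $u_z\in H^1_0(\Pi)$. Testing its equation gives the identity in \eqref{uz}. The inequality follows from $\int_\Pi u_{zz}^2\ge\int_\Pi u_z^2$ and $f'(u)\le f'(u(0))$.

Finally consider the rotation field
\begin{equation}\label{rot}
\psi=y_1u_z-zu_{y_1}=\frac{y_1}{r}\,(ru_z-zu_r),
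\end{equation}
which solves the linearized equation. It vanishes on $\partial H$ and at $z=0$, and it is positive on $H\cap\{z=\pi\}$. In $H\cap\Pi$ we have $\psi_-\le r|u_z|$, and $u_z\in L^2(\Pi)$. Lemma \ref{jacobi} with $\ell=\pi$ gives $\psi\ge0$ there. The strong maximum principle gives $\psi>0$.
\end{proof}

\subsection{The straight cylinders}

The radial initial value problem in $\R^2$ shows that $U_\lambda$ exists and is unique for each $\lambda\in I$. Let $-\nu(\lambda)$ be the bottom of the spectrum of $-\Delta_y-f'(U_\lambda)$ in $L^2(\R^2)$. In two dimensions a nonzero nonnegative potential always creates negative spectrum, so $\nu(\lambda)>0$. The $U_\lambda$ are scalings of one another, so $\nu(\lambda)/f'(\lambda)$ is constant. Hence there is a unique $\lambda_*\in I$ with
\[
\nu(\lambda_*)=1 .
\]
Separation of variables gives
\begin{equation}\label{sep}
\inf_{0\ne\zeta\in H^1_0(\Pi)}
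\frac{\int_\Pi\bigl(|\nabla\zeta|^2-f'(U_\lambda)\zeta^2\bigr)}{\int_\Pi\zeta^2}=1-\nu(\lambda).
\end{equation}
Thus $U_\lambda$ is stable in $\Pi$ if and only if $\lambda\le\lambda_*$.

\begin{lemma}[Limits on the straight family]\label{closed}
The set $\cS_*$ consisting of $U_{\lambda_*}$ and all modulated solutions is closed in $\cS$.
\end{lemma}

\begin{proof}
Suppose that modulated solutions $u_j$ converge to $U_\lambda$. Stability in $\Pi$ passes to the limit, so $\nu(\lambda)\le1$. Put $\zeta_j=\partial_zu_j$. By \eqref{sep}, \eqref{uz} and Corollary \ref{compact},
\[
(1-\nu(\lambda))\int_\Pi\zeta_j^2\le\int_\Pi\bigl(f'(u_j)-f'(U_\lambda)\bigr)\zeta_j^2=o(1)\int_\Pi\zeta_j^2 .
\]
Hence $\nu(\lambda)=1$.
\end{proof}

\section{The approximating problem and its limit}

We use two classical topological results. The first is the continuation theorem of Leray and Schauder \cite{LS} in the form due to Browder \cite{Browder}. It follows from degree theory after composing with a retraction onto $\mathcal C$.

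\begin{theorem}[Continuation of fixed points]\label{browder}
Let $\mathcal C$ be a nonempty closed convex subset of a Banach space. Let $T:[a,b]\times\mathcal C\to\mathcal C$ be continuous with relatively compact range. Then $\{(\lambda,v):T(\lambda,v)=v\}$ contains a connected set which meets both $\lambda=a$ and $\lambda=b$.
\end{theorem}

\begin{lemma}[Whyburn {\cite[Chapter I, Section 9]{Whyburn}}]\label{whyburn}
Let $K_j$ be connected subsets of a compact metric space, and suppose that some sequence $u_j\in K_j$ converges. Then the set of all subsequential limits of sequences $v_j\in K_j$ is compact and connected.
\end{lemma}

\subsection{Continua for the approximating problem}

Let $g$ be bounded, $2\pi$-periodic in $z$, and integrable on $\Omega$. Define
\begin{equation}\label{green}
\cG g(x)=\frac1{4\pi}\int_{\R^3}\Bigl(\frac1{|x-\xi|}-\frac1{|\xi|}\Bigr)g(\xi)\dd\xi .
\end{equation}
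The integral converges, $-\Delta\cG g=g$, and $\cG g(0)=0$. Also
\begin{equation}\label{gradgreen}
|\nabla\cG g(x)|\le\frac1{4\pi}\int_{\R^3}\frac{|g(\xi)|}{|x-\xi|^2}\dd\xi
\le C\bigl(\|g\|_\infty+\|g\|_{L^1(\Omega)}\bigr).
\end{equation}

\begin{lemma}[Invariance of the cone]\label{cone-inv}
If $g\in\cP$ vanishes for large $r$, then $\cG g\in\cP$.
\end{lemma}

\begin{proof}
The function $v=\cG g$ is $C^1$, axisymmetric and even in $z$. Its gradient is periodic in $z$ and tends to zero uniformly as $r\to\infty$. Since $v_z$ is odd and periodic, $v$ is periodic, and $v_z=0$ on $\partial\Pi$.

In the sense of distributions, $\Delta v_z=-g_z\ge0$ in $\Pi$ and $\Delta v_{y_1}=-g_{y_1}\ge0$ in $H$. Moreover $v_{y_1}=0$ on $\partial H$. The maximum principle gives $v_z\le0$ in $\Pi$ and $v_{y_1}\le0$ in $H$.
\end{proof}

Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $j\ge2$, the approximating problem is
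\begin{equation}\label{approx}
-\Delta u=q_jf(u),\qquad u\in\cP,\qquad
q_j=\chi(r/j)\Bigl(1+\frac{\cos z}{j}\Bigr).
\end{equation}

\begin{proposition}\label{approxcont}
Let $[a,b]\subset I$. There is a set $K_j$ of solutions of \eqref{approx}, connected in $C^2_\loc$, whose central values fill $[a,b]$. Each $u\in K_j$ satisfies
\begin{equation}\label{approxstab}
\int q_jf'(u)\zeta^2\le\int|\nabla\zeta|^2\qquad\text{for all }\zeta\in C^1_c(\Pi).
\end{equation}
The union of the sets $K_j$ is relatively compact in $C^2_\loc$.
\end{proposition}

\begin{proof}
Consider the Banach space of continuous functions on $\{r\le2j\}$ which are $2\pi$-periodic in $z$. Let $\mathcal C$ consist of the restrictions of those $v\in\cP$ with $v(0)=0$. This set is closed and convex, and its elements are nonpositive.

For $\lambda\in[a,b]$ and $v\in\mathcal C$, the function $q_jf(\lambda+v)$, extended by zero, belongs to $\cP$ and is at most $2f(b)$. By Lemma \ref{cone-inv},
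\[
T(\lambda,v)=\cG\bigl(q_jf(\lambda+v)\bigr)\big|_{\{r\le2j\}}
\]
maps into $\mathcal C$. It is continuous, and its range is relatively compact by \eqref{gradgreen}. Apply Theorem \ref{browder}, and assign to each fixed point the function $u=\lambda+\cG(q_jf(\lambda+v))$ on $\R^3$.

These functions solve \eqref{approx}, and they are $C^3$ by elliptic regularity. By \eqref{osc} and interior estimates they lie in a compact subset of $C^2_\loc$ which does not depend on $j$. The assignment is continuous into $C^0_\loc$, hence into $C^2_\loc$. This gives $K_j$.

In $\Pi$, the function $\varphi=-u_z\ge0$ satisfies
\[
-\Delta\varphi-q_jf'(u)\varphi=j^{-1}\chi(r/j)\sin z\,f(u)\ge0 .
\]
The right side is positive at points of $\Pi$ near the origin. Hence $\varphi\not\equiv0$, so $\varphi>0$ in $\Pi$, and \eqref{approxstab} follows.
\end{proof}

\subsection{Passage to the limit}

\begin{theorem}[The exact continuum]\label{exact}
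Let $\cK$ be the connected component of $U_{\lambda_*}$ in $\cS_*$. Then $\cK$ is closed, and it contains a solution with $u(0)=b$ for every $b>\lambda_*$.
\end{theorem}

\begin{proof}
Closedness follows from Lemma \ref{closed}. Choose $a\in I$ with $a<\lambda_*$ and $f'(a)<1$, and take the sets $K_j$ for $[a,b]$. Let $K_\infty$ be their set of subsequential limits. Since $q_j\to1$ locally uniformly, $K_\infty\subset\cS$. By \eqref{approxstab}, every element of $K_\infty$ is stable in $\Pi$. Thus \eqref{sep} gives
\begin{equation}\label{union}
K_\infty\subset\cS_*\cup\{U_\lambda:a\le\lambda\le\lambda_*\}.
\end{equation}

By \eqref{uz}, the only element of $\cS$ with central value $a$ is $U_a$. Hence any sequence $u_j\in K_j$ with $u_j(0)=a$ converges to $U_a$. Lemma \ref{whyburn} shows that $K_\infty$ is connected. It contains $U_a$ and a solution with central value $b$, which lies in $\cS_*$ by \eqref{union}.

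The two sets on the right of \eqref{union} are closed and meet only at $U_{\lambda_*}$. Therefore the map which fixes $\cS_*$ and sends the second set to $U_{\lambda_*}$ is continuous on their union. The image of $K_\infty$ under this map is a connected subset of $\cS_*$. It contains $U_{\lambda_*}$ and a solution with central value $b$.
\end{proof}

\section{Estimates independent of the central density}

\subsection{Universal upper bounds}

\begin{lemma}[Interior bound for stable solutions]\label{stable}
If a solution of \eqref{eq} is stable in $B_R(x_0)$, then $f(u(x_0))\le CR^{-2-\alpha}$.
\end{lemma}

\begin{proof}
By scaling, take $B_R(x_0)=B_1$. Put $\rho=f(u)$. Let $\theta=n/(2n-1)$, with $\theta=1/2$ if $n=\infty$. Then $\theta<1$ and $(\theta ff')'=(f')^2$.

For $\zeta\in C_c^\infty(B_1)$, use $\rho\zeta$ in the stability inequality, and test the equation with $\theta\rho f'(u)\zeta^2$. Eliminating $\int f'(u)^2|\nabla u|^2\zeta^2$ between the two relations gives
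\[
(1-\theta)\int f'(u)\rho^2\zeta^2\le\int\rho^2\Bigl(|\nabla\zeta|^2-\frac{1-\theta}2\Delta(\zeta^2)\Bigr).
\]
Now $f'(u)$ is a positive multiple of $\rho^s$, where $s=2/(2+\alpha)$. Take $\zeta=\eta^k$, where $\eta$ is a cutoff equal to $1$ on $B_{1/2}$ and $k$ is an integer with $ks\ge2+s$. H\"older's inequality gives
\[
\int\rho^{2+s}\eta^{2k}\le C\int\rho^2\eta^{2k-2}\le C\Bigl(\int\rho^{2+s}\eta^{2k}\Bigr)^{2/(2+s)} .
\]
Hence $\|\rho\|_{L^2(B_{1/2})}\le C$.

The Newtonian potential $N$ of $\rho\mathbf 1_{B_{1/2}}$ therefore satisfies $0\le N\le C$. The function $h=u-N\le u$ is harmonic in $B_{1/2}$. By Jensen's inequality, $f(h(0))$ is at most the average of $\rho$ over $B_{1/2}$. Thus $h(0)\le C$ and $u(0)\le C$.
\end{proof}

\begin{proposition}[Universal bounds]\label{universal}
Put $\beta=\min(\alpha,\frac12)$. Every modulated solution satisfies, for $x\in\Omega$,
\begin{align}
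f(u(x))&\le C(\eps+|x|)^{-2-\alpha},\label{rho}\\
|\nabla u(x)|&\le C\eps^{\beta-\alpha}\bigl((\eps+|x|)^{-1-\beta}+1\bigr).\label{grad}
\end{align}
\end{proposition}

\begin{proof}
Let $0\le z\le\pi$. By Lemma \ref{nodal}, $u$ is stable in $B_r(x)$ and in the ball of radius $z/2$ centered at $(y,z/2)$. Since $u(y,z)\le u(y,z/2)$, Lemma \ref{stable} gives $f(u(x))\le C\max(r,z)^{-2-\alpha}$. Also $f(u)\le\eps^{-2-\alpha}$. This proves \eqref{rho}.

By Corollary \ref{compact}, $\rho=f(u)$ is integrable on $\Omega$. Lemma \ref{flux} then gives $u=O(\log r)$ at infinity. So $u-\cG\rho$ is harmonic with at most linear growth. It is even, hence constant. By \eqref{gradgreen} and \eqref{rho},
\[
|\nabla u(x)|\le C\eps^{\beta-\alpha}\int_{\R^3}
\frac{(\eps+\operatorname{dist}(\xi,\Lambda))^{-2-\beta}}{|x-\xi|^2}\dd\xi .
\]
Where $|\xi_3|\le3\pi/2$ we have $\operatorname{dist}(\xi,\Lambda)\ge|\xi|/3$. Since $0\le\beta<1$, this region contributes at most $C(\eps+|x|)^{-1-\beta}$ to the integral.

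In the remaining region, write $\xi=\xi'+2\pi ke_3$ with $\xi'=(y',z')\in\Omega$ and $k\ne0$. Then $|x-\xi|^2\ge c(k^2+|y-y'|^2)$. Summing over $k$, we bound the contribution of this region by
\[
C\int_\Omega\frac{|\xi'|^{-2-\beta}}{1+|y-y'|}\dd\xi' .
\]
This is bounded uniformly in $y$. Indeed, $|\xi'|^{-2-\beta}$ is integrable near $0$. For $|y'|>1$ we use H\"older's inequality in $y'$ with exponents $4/3$ and $4$.
\end{proof}

\begin{lemma}[The neck does not break for $n\ge5$]\label{neck}
If $5\le n<\infty$, then $u(0,\pi)>0$ for every $u\in\cS$.
\end{lemma}

\begin{proof}
Suppose not. Then $u$ is modulated, and $u\le0$ on the planes $z=\pm\pi$. For $0<\kappa<u(0)$, the set $D_\kappa=\{u>\kappa\}\cap\Omega$ is bounded and stays away from these planes. By Lemma \ref{nodal}, $x\cdot\nabla u<0$ on $\partial D_\kappa$. The Pohozaev identity for $u-\kappa$ reads
\[
\frac12\int_{\partial D_\kappa}|\nabla u|\,|x\cdot\nabla u|
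=\int_{D_\kappa}\Bigl(\frac{3(u^{n+1}-\kappa^{n+1})}{n+1}-\frac{(u-\kappa)u^n}2\Bigr).
\]
As $\kappa\to0$, the right side tends to $(\frac3{n+1}-\frac12)\int_\Omega u_+^{n+1}\le0$. Near the circle $\{u=0,\ z=0\}$ we have $u_r<0$, so the surfaces $\partial D_\kappa$ converge there in $C^1$. Hence the left side has a positive lower limit, a contradiction.
\end{proof}

\subsection{The supercritical range}

In this subsection $5<n\le\infty$, so $\beta=\alpha<1/2$. For $\omega\in S^2$, set $w(t,\omega)=u^{e^t}(\omega)$. Thus $w=e^{\alpha t}u(e^t\omega)$ if $n<\infty$, and $w=u(e^t\omega)+2t$ if $n=\infty$. Equation \eqref{eq} becomes
\begin{equation}\label{cyl}
w_{tt}+(1-2\alpha)w_t+\Delta_{S^2}w+V'(w)=0,
\end{equation}
where
\[
V(w)=\frac{w_+^{n+1}}{n+1}-\frac{\alpha(1-\alpha)}2w^2\quad(n<\infty),\qquad
V(w)=e^w-2w\quad(n=\infty).
\]
Multiplying by $w_t$, we see that
\begin{equation}\label{energy}
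E(t)=\int_{S^2}\Bigl(\frac12w_t^2-\frac12|\nabla_\omega w|^2+V(w)\Bigr)
\quad\text{satisfies}\quad E'=-(1-2\alpha)\int_{S^2}w_t^2 .
\end{equation}
If $n<\infty$, the zeros of $V'$ are $0$ and $W_*=(\alpha(1-\alpha))^{1/(n-1)}$. If $n=\infty$, the only zero is $W_*=\log2$. In both cases
\begin{equation}\label{fW}
f'(W_*)=(2+\alpha)(1-\alpha)\le2 .
\end{equation}

\begin{lemma}[Two-sided bound]\label{twosided}
If $u$ is modulated and $\eps\le1$, then
\[
|w|+|w_t|+|\nabla_\omega w|\le C\qquad(\log\eps\le t\le\log\pi).
\]
\end{lemma}

\begin{proof}
Proposition \ref{universal} gives $w\le C$ and $|x|^{1+\alpha}|\nabla u|\le C$ for $|x|\le\pi$. It remains to bound $w$ from below.

Let $n<\infty$. Lemma \ref{neck} and \eqref{grad} give $u\ge-C$ on $\partial B_\pi$. Since $u$ is superharmonic, $u\ge-C$ in $B_\pi$.

Let $n=\infty$. The derivatives of $w$ are bounded. Also $u^\eps(0)=0$ and $|\nabla u^\eps|\le C$ in $B_1$, so $E(\log\eps)\le C$. For $\log\eps\le t\le\log\pi$, \eqref{energy} gives
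\[
-C-2\int_{S^2}w\le E(t)\le E(\log\eps)\le C .
\]
So the mean of $w(t,\cdot)$ is bounded below, and its oscillation is bounded.
\end{proof}

\begin{lemma}[Scaling limits are spherical]\label{tangent}
Let $u$ be a solution in a punctured ball about $0$, or in the exterior of such a ball. Suppose that $u$ is axisymmetric and even in $z$, that $u_r\le0$, and that $w$ is bounded. Then, as $t\to-\infty$ or $t\to+\infty$ respectively, $w(t+\cdot,\cdot)$ converges in $C^2_\loc$ to a constant zero of $V'$.
\end{lemma}

\begin{proof}
Interior estimates for \eqref{cyl} show that the translates of $w$ are relatively compact in $C^2_\loc$ and that $E$ is bounded. By \eqref{energy}, $w_t$ is square integrable near the end in question. So every limit of translates is a function $W(\omega)$. It corresponds to a scale-invariant solution $U$ in $\R^3\setminus\{0\}$, which has the symmetries of $u$ and satisfies $U_r\le0$. We claim that $W$ is constant.

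Write
\[
-U_{y_1}=|x|^{-1-\alpha}\varphi(\omega),\qquad
y_1U_z-zU_{y_1}=|x|^{-\alpha}\psi(\omega).
\]
Both functions solve the linearized equation. Hence, with $\mathcal A=-\Delta_{S^2}-f'(W)$,
\[
\mathcal A\varphi=\alpha(1+\alpha)\varphi,\qquad
\mathcal A\psi=-\alpha(1-\alpha)\psi .
\]
On the hemisphere $\{\omega_1>0\}$, both $\varphi$ and $\psi$ have zero boundary values, and $\varphi\ge0$.

If $\varphi\equiv0$, then $U$ is independent of $y$. Letting $r\to\infty$ gives $U\equiv0$ when $n<\infty$, and a contradiction when $n=\infty$.

Otherwise $\alpha(1+\alpha)$ is the first Dirichlet eigenvalue of $\mathcal A$ on the hemisphere, and it is simple. Since $-\alpha(1-\alpha)\le\alpha(1+\alpha)$, the function $\psi$ is a multiple of $\varphi$. But $\psi$ is odd in $z$, so $\psi=0$. Thus $U$ is invariant under rotations about two different axes, and $W$ is constant.

The set of limits is connected and is contained in the finite zero set of $V'$. It is therefore a single point.
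\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm2}]
We proceed in four steps.

\smallskip\noindent\textbf{Step 1: The core.}
Put $v_j=u_j^{\eps_j}$. By Proposition \ref{universal}, in the region $|z|\le\pi/\eps_j$ we have
\[
f(v_j)\le C(1+|x|)^{-2-\alpha},\qquad
|\nabla v_j|\le C\bigl((1+|x|)^{-1-\beta}+\eps_j^{1+\beta}\bigr).
\]
A subsequence converges in $C^2_\loc$ to an entire solution $v$. It is axisymmetric and even in $z$, and it satisfies $v_r\le0$, $f(v(0))=1$ and
\[
f(v)\le C(1+|x|)^{-2-\alpha},\qquad|\nabla v|\le C(1+|x|)^{-1-\beta}.
\]
The decay of $f(v)$ shows that $v_r\not\equiv0$. Hence $-v_{y_1}>0$ in $H$.

Let $\psi=y_1v_z-zv_{y_1}$, so that $|\psi|\le C(1+|x|)^{-\beta}$. We claim that
\begin{equation}\label{growth}
\int_{B_R}\psi^2=O(R^2)\qquad(R\to\infty).
\end{equation}
If $n\le5$, then $\beta=1/2$ and this is immediate.

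Let $n>5$. By Lemma \ref{twosided}, the function $w$ associated with $v$ is bounded for $t\ge0$. Lemma \ref{tangent} and \eqref{fW} give $|x|^2f'(v)\le3$ for $|x|\ge e^{t_0}$, with some $t_0$. Put $J(t)=\int_{S^2}\psi(e^t\omega)^2\dd\omega$. Since $\psi$ is odd in $y_1$ and in $z$, it is orthogonal on each sphere to the spherical harmonics of degrees $0$ and $1$. The next eigenvalue of $-\Delta_{S^2}$ is $6$. The linearized equation therefore gives, for $t\ge t_0$,
\[
J''+J'=2\int_{S^2}\bigl(\psi_t^2+|\nabla_\omega\psi|^2-e^{2t}f'(v)\psi^2\bigr)\ge6J .
\]
The function $J$ is bounded. Compare it with $J(t_0)e^{-3(t-t_0)}+\kappa e^{2t}$ and let $\kappa\downarrow0$. We get $J=O(e^{-3t})$, so $\int_{B_R}\psi^2=O(\log R)$. This proves \eqref{growth}.

Now apply Lemma \ref{jacobi} with $\ell=\infty$ to $\psi$ and to $-\psi$. It gives $\psi\equiv0$. Thus $v$ is spherically symmetric, and $v=\Theta$. Since the limit is unique, the whole sequence converges.

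\smallskip\noindent\textbf{Step 2: The case $n<5$.}
Fix a small $\kappa>0$. For large $j$, Step 1 gives $v_j>0$ on $\overline B_{R_n-\kappa}$ and $v_j<0$ on $\partial B_{R_n+\kappa}$. Inside $\Omega$, the function $u_j$ is nonincreasing along rays from the origin. This proves (a), and also shows that $u_j(0,\pi)<0$ for large $j$.

\smallskip\noindent\textbf{Step 3: The case $n=5$.}
We use Schoen's Harnack inequality, for which see Li and Zhang \cite{LZ}: every positive solution of $-\Delta u=u^5$ in $B_{3R}\subset\R^3$ satisfies
\[
\max_{\overline B_R}u\cdot\min_{\overline B_{2R}}u\le C/R .
\]
Suppose that (b) fails. Then, along a subsequence, $u_j(x_j)\ge2c>0$ at points $x_j\in\Omega$ with $z_j\ge0$ which stay away from $0$. By \eqref{grad}, the gradients $\nabla u_j$ are uniformly bounded in $\Omega$ away from $0$. So there is a fixed small $d>0$ such that $u_j\ge c$ at the point with coordinates $(\max(r_j,d),\max(z_j,d))$. By monotonicity, $u_j\ge c$ in $B_d$. Schoen's inequality then bounds $u_j(0)$, a contradiction.

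\smallskip\noindent\textbf{Step 4: The case $n>5$.}
By Lemma \ref{twosided} and \eqref{grad}, the $u_j$ are locally bounded in $\R^3\setminus\Lambda$. A subsequence converges in $C^2_\loc(\R^3\setminus\Lambda)$ to a solution $u_\infty$. In $B_\pi$ we have
\[
f(u_j)\le C|x|^{-2-\alpha},\qquad|\nabla u_j|\le C|x|^{-1-\alpha}.
\]
Since $\alpha<1/2$, dominated convergence and Poincar\'e's inequality give $f(u_j)\to f(u_\infty)$ in $L^1_\loc$ and $u_j\to u_\infty$ in $H^1_\loc$. Hence $u_\infty$ is a weak solution in $\R^3$.

The function $w_\infty$ associated with $u_\infty$ is bounded for $t\le\log\pi$. By Lemma \ref{tangent}, it converges to a zero of $V'$ as $t\to-\infty$. If $n=\infty$, this zero is $W_*$.

If $n<\infty$, we must exclude the value $0$. For the sphere $\Theta$, the function $w$ and its derivatives tend to $0$ as $t\to-\infty$, and $w$ is not constant on $(-\infty,0)$. So \eqref{energy} gives $E_\Theta(0)<0$. For fixed $t\le\log\pi$, Step 1 and \eqref{energy} give
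\[
E_{u_\infty}(t)=\lim_jE_{u_j}(t)\le\lim_jE_{u_j}(\log\eps_j)=E_\Theta(0)<0 .
\]
Since $V(0)=0$, the limit of $w_\infty$ is $W_*$.

In both cases $|x|^{2+\alpha}f(u_\infty)\to f(W_*)$ as $x\to0$, which is the stated asymptotic formula. In particular, the fluxes $M(1)$ of the $u_j$ have a positive limit. Also $\bar u_j(1)$ is bounded, and \eqref{grad} bounds $u_j-\bar u_j$ for $r\ge1$. So Lemma \ref{tail} applies uniformly in $j$, and $f(u_j)\to f(u_\infty)$ in $L^1(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $\cK$ from Theorem \ref{exact}. Part (1) follows from the definition of $\cS_*$ and Lemma \ref{nodal}.

For (2), Theorem \ref{exact} gives the statement on central values. The neck ratio is continuous on $\cK$ and equals $1$ at $U_{\lambda_*}$. By \eqref{rho}, $\tau\le C\eps^{2+\alpha}$ for modulated solutions, so $\tau\to0$ as $u(0)\to\infty$. Since $\cK$ is connected, every value in $(0,1)$ is attained.

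For (3), positivity of $\tau$ is Lemma \ref{neck} when $5\le n<\infty$, and is obvious when $n=\infty$. Let $n<5$. The continuous function $u\mapsto u(0,\pi)$ is positive at $U_{\lambda_*}$. By Step 2 above it is negative for large central values. So it vanishes at some $u\in\cK$.

For this solution, $u<0$ on the rest of the plane $z=\pi$, since $u_r<0$. At the point $(0,\pi)$, the gradient and the mixed second derivatives vanish by symmetry. Lemma \ref{nodal} gives $u_{y_1y_1}=u_{y_2y_2}=-2c<0$ there. Since $\Delta u=-f(0)=0$ at this point, $u_{zz}=4c$. Taylor's formula gives \eqref{cone}.

It remains to prove (4). Let $n=\infty$ and let $u$ be modulated. Then $\eps\le1$ by \eqref{uz}. The upper bound for $e^u$ is \eqref{rho}. The lower bound follows from Lemma \ref{twosided} when $\eps\le|x|\le\pi$. When $|x|\le\eps$, it follows from $u^\eps(0)=0$ and $|\nabla u^\eps|\le C$ in $B_1$.

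These bounds and \eqref{grad} verify the hypotheses of Lemma \ref{tail} with an absolute constant $A$. Hence $m\ge2+\delta$.

Finally, multiplying the equation by $u_r$ and averaging in $z$ gives
\[
\frac{\mathrm d}{\mathrm dr}\Bigl(r^2\Bigl\langle\frac{u_r^2-u_z^2}2+e^u\Bigr\rangle\Bigr)
=r\bigl\langle2e^u-u_z^2\bigr\rangle .
\]
As $r\to\infty$ we have $r\bar u'\to-m$ and $r^2e^u\to0$. Since $u-\bar u\in H^1(\Omega)$, we also have $r^2\langle|\nabla(u-\bar u)|^2\rangle\to0$ along some sequence of radii tending to infinity. Integrating up to these radii, we obtain
\[
m(4-m)=2\int_0^\infty\langle u_z^2\rangle\,r\dd r>0 .
\]
Thus $m<4$, and the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alb} R. Albesiano, Solutions of Liouville equations with non-trivial profile in dimensions 2 and 4, arXiv:2002.09920.

\bibitem{AC} L. Ambrosio, X. Cabr\'e, Entire solutions of semilinear elliptic equations in $\R^3$ and a conjecture of De Giorgi, \emph{J. Amer. Math. Soc.} 13 (2000), 725--739.

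\bibitem{BJWW} D. Bartolucci, A. Jevnikar, J. Wei, R. Wu, Global solutions of the planar plasma equation with infinite $p$-mass, arXiv:2611.33833.

\bibitem{BCN} H. Berestycki, L. Caffarelli, L. Nirenberg, Further qualitative properties for elliptic equations in unbounded domains, \emph{Ann. Scuola Norm. Sup. Pisa} (4) 25 (1997), 69--94.

\bibitem{BVV} M.-F. Bidaut-V\'eron, L. V\'eron, Nonlinear elliptic equations on compact Riemannian manifolds and asymptotics of Emden equations, \emph{Invent. Math.} 106 (1991), 489--539.

\bibitem{Browder} F. E. Browder, On continuity of fixed points under deformations of continuous mappings, \emph{Summa Brasil. Math.} 4 (1960), 183--191.

\bibitem{Chandra} S. Chandrasekhar, \emph{An Introduction to the Study of Stellar Structure}, University of Chicago Press, 1939.

\bibitem{CF} S. Chandrasekhar, E. Fermi, Problems of gravitational stability in the presence of a magnetic field, \emph{Astrophys. J.} 118 (1953), 116--141.

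\bibitem{ChenLi} W. Chen, C. Li, Classification of solutions of some nonlinear elliptic equations, \emph{Duke Math. J.} 63 (1991), 615--622.

\bibitem{CR} M. G. Crandall, P. H. Rabinowitz, Some continuation and variational methods for positive solutions of nonlinear elliptic eigenvalue problems, \emph{Arch. Rational Mech. Anal.} 58 (1975), 207--218.

\bibitem{Curry} C. L. Curry, Embedded, self-gravitating equilibria in sheetlike and filamentary molecular clouds, \emph{Astrophys. J.} 541 (2000), 831--840; arXiv:astro-ph/0005292.

\bibitem{DH} F. Da Lio, A. Hyder, Blow-up analysis of stationary solutions to a Liouville-type equation in 3-D, arXiv:2303.04464.

\bibitem{Dancer01} E. N. Dancer, New solutions of equations on $\R^n$, \emph{Ann. Scuola Norm. Sup. Pisa} (4) 30 (2001), 535--563.

\bibitem{Dancer08} E. N. Dancer, Finite Morse index solutions of exponential problems, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 25 (2008), 173--179.

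\bibitem{EGLX} A. Eremenko, C. Gui, Q. Li, L. Xu, Rigidity results on Liouville equation, arXiv:2207.05587.

\bibitem{Farina} A. Farina, Stable solutions of $-\Delta u=e^u$ on $\R^N$, \emph{C. R. Math. Acad. Sci. Paris} 345 (2007), 63--66.

\bibitem{GWYZ} C. Gui, J. Wang, W. Yang, Y. Zhang, Bifurcation analysis of Stokes waves with piecewise smooth vorticity in deep water, arXiv:2511.03973.

\bibitem{Hur} V. M. Hur, Stokes waves with vorticity, \emph{J. Anal. Math.} 113 (2011), 331--386.

\bibitem{LS} J. Leray, J. Schauder, Topologie et \'equations fonctionnelles, \emph{Ann. Sci. \'Ecole Norm. Sup.} (3) 51 (1934), 45--78.

\bibitem{LZ} Y. Y. Li, L. Zhang, Liouville-type theorems and Harnack-type inequalities for semilinear elliptic equations, \emph{J. Anal. Math.} 90 (2003), 27--87.

\bibitem{Ostriker} J. Ostriker, The equilibrium of polytropic and isothermal cylinders, \emph{Astrophys. J.} 140 (1964), 1056--1066.

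\bibitem{SB} J. Schmid-Burgk, Finite amplitude density variations in a self-gravitating isothermal gas layer, \emph{Astrophys. J.} 149 (1967), 727--729.

\bibitem{Stod} J. S. Stod\'o{\l}kiewicz, On the gravitational instability of some magneto-hydrodynamical systems of astrophysical interest, Part III, \emph{Acta Astron.} 13 (1963), 30--54.

\bibitem{Stuart} J. T. Stuart, On finite amplitude oscillations in laminar mixing layers, \emph{J. Fluid Mech.} 29 (1967), 417--440.

\bibitem{Whyburn} G. T. Whyburn, \emph{Topological Analysis}, Princeton University Press, 1958.

\end{thebibliography}
\end{document}
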